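\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PSU}{{\rm PSU}}
\newcommand{\PSp}{{\rm PSp}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\POm}{{\rm P}\Omega}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Closure numbers of finite simple classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
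\maketitle

\begin{abstract}
The closure number $k(G)$ of a finite group $G$ is the least $k$ for which every faithful permutation representation of $G$ is $k$-closed. We determine $k(G)$ exactly for every finite simple classical group whose natural module has dimension $n\ge61$, and for several families in much smaller dimension. Two families have bounded closure number: $k(\PSL(n,2))=3$ for all $n\ge5$, and $k(\PSp(n,q))=4$ for $q$ odd and $n\ge12$. The first of these results completes the classification of the totally $3$-closed groups $\PSL(n,q)$. For the other linear groups with $n\ge8$ the closure number is $n$ or $n+1$. For the remaining classical groups with $n\ge61$ it is an explicit integer between $n/2+1$ and $n/2+3$, about half of the previous upper bound. We also show that $k(G)\le6$ for exceptional groups of Lie type.
\end{abstract}

\section{Introduction}

Let $G$ be a permutation group on a finite set $\Omega$. Its \emph{$k$-closure} $G^{(k),\Omega}$, defined by Wielandt~\cite{W}, consists of the permutations of $\Omega$ that agree on each $k$-tuple with some element of $G$. The action is \emph{$k$-closed} if $G^{(k),\Omega}=G$. An abstract group $G$ is \emph{totally $k$-closed} if all of its faithful actions are $k$-closed, and the least such $k$ is the \emph{closure number} $k(G)$.

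Arezoomand, Iranmanesh, Praeger and Tracey~\cite{AIPT} showed that the only nonabelian simple groups with $k(G)=2$ are six sporadic groups. Freedman, Giudici and Praeger~\cite{FGP} proved that $k(A_n)=n-1$, and used base sizes to bound $k(G)$ for the other simple groups. Their bound is $7$ for exceptional groups of Lie type, and lies between $n$ and $n+2$ for classical groups of large dimension $n$. They asked about the true order of growth in the classical case. More recently, Gong, Yang and Zeng~\cite{GYZ} decided which groups $\PSL(n,q)$ are totally $3$-closed, except for the family $\PSL(n,2)$ with $n\ge5$. Their argument also gives $k(\PSL(n,q))\ge n$ for $q>2$ and $n\ge4$, so closure numbers of classical groups are unbounded in general.

We show that there are three kinds of behaviour: $k(G)$ is bounded, close to $n/2$, or close to $n$. We begin with the bounded families, in which the largest base size still grows linearly with $n$.

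\begin{theorem}\label{t:bounded}
\begin{enumerate}
\item[\upshape(a)] If $n\ge5$, then $k(\PSL(n,2))=3$.
\item[\upshape(b)] If $q$ is odd and $n\ge6$, then $k(\PSp(n,q))\le4$, with equality if $n\notin\{6,10\}$.
\end{enumerate}
\end{theorem}

Part (a) settles the case left open in~\cite{GYZ}. The other classical groups are listed in Table~\ref{tab}.

\begin{theorem}\label{t:main}
Let $G$ and $\kappa=\kappa(G)$ be as in Table~\ref{tab}.
\begin{enumerate}
\item[\upshape(a)] If $G$ is linear and $n\ge8$, then $k(G)=\kappa$.
\item[\upshape(b)] If $G$ is not linear and $n\ge7$, then $\kappa\le k(G)\le\max\{\kappa,\lfloor n/3\rfloor+12\}$. In particular, $k(G)=\kappa$ whenever $n\ge61$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\caption{The integers $\kappa(G)$. Here $\delta$ is the Kronecker delta.}\label{tab}
\begin{tabular}{ccc}
\hline
$G$ & $\kappa(G)$ & Conditions\\
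\hline\hline
$\PSL(n,q)$, $q>2$ & $n+1$ & $\gcd(n,q-1)>1$\\
 & $n$ & otherwise\\
\hline
$\PSU(n,q)$ & $\lceil n/2\rceil+1$ & \\
$\PSp(n,q)$, $q$ even & $n/2+2+\delta_{2q}$ & \\
$\POm(n,q)$, $nq$ odd & $(n+3)/2$ & \\
\hline
$\POm^+(n,q)$ & $n/2+2$ & $q=2$, or $q=3$ and $n/2$ is odd\\
 & $n/2+1$ & otherwise\\
\hline
$\POm^-(n,q)$ & $n/2+1$ & $q^{n/2}\equiv3\pmod4$\\
 & $n/2+2$ & otherwise\\
\hline
\end{tabular}
\end{table}

Our reduction also improves the bound in~\cite[Theorem 1.2(b)]{FGP}.

\begin{corollary}\label{c:exc}
If $G$ is a finite simple exceptional group of Lie type, then $k(G)\le6$.
\end{corollary}

As in~\cite{AIPT,FGP}, we study the kernel of the $k$-closure on a maximal block system. The new step is to show that this kernel centralises $G$. The problem then becomes one about cosets in $G$, any $k$ conjugates of which have a common element. For groups preserving a form we treat such cosets by induction on the dimension, and for $\GL(n,2)$ we use tensor cubes of characters. The classification of finite simple groups enters through the cited results on primitive groups.

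We do not obtain exact values in all small dimensions. The threshold $61$ comes from the known base size bounds for subspaces of dimension at least $3$.

\begin{question}
What is the least $n_0$ such that $k(G)=\kappa(G)$ for all groups in Table~\ref{tab} with $n\ge n_0$?
\end{question}

\begin{question}
For which odd $q$, if any, are $\PSp(6,q)$ and $\PSp(10,q)$ totally $3$-closed?
\end{question}

\section{Preliminary results about $k$-closures}

All actions are on the right, and $b(G^\Sigma)$ denotes the base size of $G$ on $\Sigma$. An action with a base of size $k-1$ is $k$-closed~\cite[Theorem 5.12]{W}. It is also immediate that if $G^{(k),\Omega}$ has a base of size $k$, then it equals $G$. For $k\ge2$, the $k$-closure of a transitive group preserves each block system, and induces on it a subgroup of the $k$-closure there~\cite[Lemma 2.5]{FGP}. A block system is \emph{maximal} if the action on it is nontrivial and primitive.

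We call a coset $C=Hy$ in $G$ \emph{$k$-intersecting} if any $k$ conjugates of $C$, not necessarily distinct, have a common element. \emph{Whenever such a coset is under discussion, $H$ and $y$ have this meaning and $K=\la C\ra$.}

\begin{lemma}\label{l:coset}
Let $k\ge2$, and let $C$ be a $k$-intersecting coset in $G$.
\begin{enumerate}
\item[\upshape(a)] $H\trianglelefteq K$ and $K/H$ is cyclic. If $1\notin C$, then on replacing $C$ by a power we may assume that $|K:H|$ is a prime $p$. Any $k$ conjugates of $C$ then have a common $p$-element.
\item[\upshape(b)] If some $k$ conjugates of $K$ intersect trivially, then $1\in C$.
\end{enumerate}
Moreover, $G$ has a $k$-intersecting coset not containing $1$ if and only if, in some transitive action of $G$, a nonidentity element of the $k$-closure centralises $G$.
\end{lemma}

\begin{proof}
For $h\in H$, the cosets $C$ and $C^h=Hyh$ meet, so they are equal. Thus $y$ normalises $H$. If $g$ lies in $k$ conjugates of $Hy$, then $g^j$ lies in the corresponding conjugates of $Hy^j$. This gives (a), and (b) is clear.

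Given $C$, the permutation $Hg\mapsto Hyg$ of the cosets of $H$ centralises $G$. It agrees on $Hg_1,\dots,Hg_k$ with each element of $\bigcap C^{g_i}$. Conversely, let $x\ne1$ lie in the $k$-closure of a transitive action and centralise $G$. The cosets $\{g\in G:\alpha^g=\alpha^x\}$ are then conjugate and do not contain $1$, and any $k$ of them meet.
\end{proof}

\begin{lemma}\label{l:kernel}
Let $G$ be a nonabelian simple group acting transitively on $\Omega$, with a maximal block system $\Sigma$. Let $k\ge3$, let $N$ be the kernel of $G^{(k),\Omega}$ on $\Sigma$, and let $\sigma\in\Sigma$.
\begin{enumerate}
\item[\upshape(a)] If $b(G^\Sigma)\le k$, then $N=1$.
\item[\upshape(b)] Given $x\in N$, $\alpha\in\sigma$, $s\in G$ and $\sigma_3,\dots,\sigma_k\in\Sigma$, there is $g\in G$ that fixes $\sigma,\sigma^s,\sigma_3,\dots,\sigma_k$ and satisfies $\alpha^{sx}=\alpha^{xs^g}$.
\item[\upshape(c)] If some $s\in G\setminus G_\sigma$ satisfies $\alpha^{sx}=\alpha^{xs}$ for all $x\in N$ and $\alpha\in\sigma$, then $N$ centralises $G$. In particular, this holds if $s\notin G_\sigma$ is centralised by the joint stabiliser of $\sigma$, $\sigma^s$ and $k-2$ further blocks.
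\end{enumerate}
\end{lemma}

\begin{proof}
For (a), each block lies in a base of size at most $k$. Matching $x\in N$ on one point from each block of this base shows that $x$ fixes these points.

For (b), let $g$ agree with $x$ on $\alpha$, $\alpha^s$ and one point of each $\sigma_i$. Then $\alpha^{sx}=\alpha^{sg}=\alpha^{gs^g}=\alpha^{xs^g}$.

For (c), let $J$ be the set of $s\in G$ such that $\alpha^{sxs^{-1}}=\alpha^x$ for all $x\in N$ and $\alpha\in\sigma$. Since $G$ normalises $N$, the set $J$ is a subgroup normalised by $G_\sigma$. As $J\not\le G_\sigma$ and $G_\sigma$ is maximal, $J\trianglelefteq JG_\sigma=G$, so $J=G$. Hence $\alpha^{gsx}=\alpha^{xgs}=\alpha^{gxs}$ for all $g,s\in G$.
\end{proof}

We need the following results of Liebeck, Praeger and Saxl~\cite{LPS} and Praeger and Saxl~\cite{PS}.

\begin{theorem}\label{t:PS}
Let $X_0<X$ be primitive groups on $\Sigma$ with different socles. Then they have different orbits on $\Sigma^6$. If they have the same orbits on $\Sigma^2$, then they are $2$-transitive, or they preserve a product decomposition of $\Sigma$, or their socles are
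\[
(\PSL(2,8),A_9),\quad (M_m,A_m),\quad (A_9,\POm^+(8,2)),\quad (G_2(q),\POm(7,q))\quad\text{or}\quad(\POm(7,q),\POm^+(8,q)).
\]
\end{theorem}

A simple primitive group preserves no product decomposition $\Delta^m$ with $m\ge2$. Indeed, it would act faithfully on the $m$ coordinates, and then $|\Delta|^m$ would divide $m!$.

Let $\mathcal G$ consist of the groups $\PSL(n,q)$ with $n\ge5$, the groups $\PSp(n,q)$ with $n\ge6$ and $q$ odd, the simple classical groups with $n\ge17$, and the simple exceptional groups. The $2$-transitive actions of groups in $\mathcal G$ are those of $\PSL(n,q)$ on points and on hyperplanes, those of $\Sp(n,2)$ on quadratic forms of a given type, and one action of each Suzuki and Ree group ${}^2G_2(q)$; see~\cite{Cam}. The $3$-closure of $\PSL(n,q)$ on points preserves collinearity. So Theorem~\ref{t:PS} and the fundamental theorem of projective geometry give
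\begin{equation}\label{e:aut}
G^{(k),\Sigma}\le\Aut(G)
\end{equation}
for every primitive action of $G\in\mathcal G$ if $k\ge6$, and already for $k\ge3$ if $G$ is linear, or symplectic with $q$ odd. If an element of $\Aut(G)$ lies in $G^{(k),\Sigma}$, then its $G$-coset meets the stabiliser of every $k$-tuple. We use this observation to exclude outer automorphisms.

\begin{proposition}\label{p:red}
Let $G\in\mathcal G$ and $k\ge3$. Then $G$ is totally $k$-closed provided that the following hold.
\begin{enumerate}
\item[\upshape(P1)] Every primitive action of $G$ is $k$-closed.
\item[\upshape(P2)] For all $\Omega$ and $\Sigma$ as in Lemma~\ref{l:kernel}, the group $N$ centralises $G$.
\item[\upshape(P3)] Every $k$-intersecting coset in $G$ contains $1$.
\end{enumerate}
Conditions {\upshape(P1)} and {\upshape(P2)} hold for $\Sigma$ whenever $b(G^\Sigma)\le k-1$.
\end{proposition}

\begin{proof}
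For a nontrivial transitive action, (P1) gives $G^{(k),\Omega}=NG$. Then (P2), (P3) and Lemma~\ref{l:coset} give $N=1$.

In an arbitrary faithful action, an element of the $k$-closure therefore acts on each nontrivial orbit as an element of $G$. Suppose that these elements differ on two orbits, with maximal block systems $\Sigma_1$ and $\Sigma_2$. As $G$ is simple, the $3$-closure on $\Sigma_1\sqcup\Sigma_2$ contains $G\times G$. Considering triples in $\Sigma_1^2\times\Sigma_2$, we see that for $\sigma\in\Sigma_2$ the groups $G_\sigma$ and $G$ have the same orbits on $\Sigma_1^2$. In particular $G_\sigma$ is primitive on $\Sigma_1$, and by Theorem~\ref{t:PS} it is $2$-transitive there. By symmetry, $G$ is also $2$-transitive on $\Sigma_2$.

This is impossible for the actions listed above. In each case $G_\sigma$ is intransitive on $\Sigma_1$, except when $G_\sigma$ is an orthogonal subgroup of $\Sp(n,2)$ acting as on its nonsingular vectors, where it preserves orthogonality. The final assertion follows from Lemma~\ref{l:kernel}(a) and~\cite[Theorem 5.12]{W}.
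\end{proof}

\section{Links between bases and closures}

We use the term \emph{non-standard} as in~\cite{B} and~\cite[Definition 3.4]{FGP}. Parts (b)--(d) below are assembled in~\cite[Section 4]{FGP}, largely from~\cite{HLM,MR}.

\begin{lemma}\label{l:bases}
Let $G$ act faithfully and primitively with base size $b$.
\begin{enumerate}
\item[\upshape(a)] If $G$ is almost simple classical, its socle is not $\PSU(6,2)$, and the action is non-standard, then $b\le4$ \cite{B}.
\item[\upshape(b)] If $G=\PSL(n,q)$ with $n\ge8$, then $b\le n+1$, and $b\le n-1$ unless the action is on points or hyperplanes.
\item[\upshape(c)] If $G$ is simple unitary, symplectic or orthogonal with $5\le n\le16$, then $b\le16$.
\item[\upshape(d)] If $G$ is simple unitary, symplectic or orthogonal with $n\ge17$, and acts on $r$-spaces with $r\le n/2$, then $b\le\lceil n/2\rceil$ for $r=2$, and $b\le n/3+11$ for $r\ge3$.
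\item[\upshape(e)] If $G$ is almost simple of exceptional Lie type, then $b\le6$ \cite{BLS}.
\end{enumerate}
\end{lemma}

\noindent\emph{Proof of Corollary~\ref{c:exc}.}
By \eqref{e:aut} and Lemma~\ref{l:bases}(e), the $6$-closure of a primitive action has a base of size at most $6$, so (P1) holds with $k=6$. Conditions (P2) and (P3) follow from Lemmas~\ref{l:kernel}(a) and~\ref{l:coset}(b). \qed

\section{$k$-closures of linear groups}

Let $V=\F_q^n$. For $v\in V$ and $f\in V^*$ with $f(v)=0$, let $t(f,v)$ be the map $w\mapsto w+f(w)v$. When $f,v\ne0$ this is a transvection with \emph{centre} $v$ and \emph{axis} $\ker f$. Let $T_v$ be the group of all the maps $t(f,v)$.

\begin{lemma}\label{l:trans}
Let $G=\PSL(n,q)$ with $n\ge5$, and let $\Sigma$ be the set of $r$-spaces, where $r\le n/2$. Then {\upshape(P2)} holds for $\Sigma$ if $r=1$ and $k\ge5$, or if $q=2$ and $k\ge3$.
\end{lemma}

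\begin{proof}
Let $U\in\Sigma$ and $t=t(f,v)$, where $v\notin U$ and $f(u)=1$ for some $u\in U$. Let $x\in N$, and let $\alpha$ lie in the block $U$. The set $A$ of those $f'$ with $f'(v)=0$ and $\alpha^{tx}=\alpha^{xt(f',v)}$ is empty or a coset of an additive subgroup of $V^*$. We claim that for each $w\in V$, some $f'\in A$ satisfies $f'(w)=f(w)$. Every functional on $V^*$ over the prime field has the form $f'\mapsto\Tr f'(w)$, so the claim gives $f\in A$. Lemma~\ref{l:kernel}(c) then applies.

To prove the claim we use Lemma~\ref{l:kernel}(b) with $s=t$. Suppose first that $r=1$ and $k\ge5$, and take $\la v\ra$, $\la w\ra$ and $\la v+w\ra$ as further blocks, omitting any that are zero. The resulting $g$ is scalar on $\la u,v,w\ra$, so $t^g=t(f',v)$ with $f'(w)=f(w)$.

Now let $q=2$. Any $g$ fixing $U$ and $U^t$ preserves $U\cap\ker f$ and $U+\la v\ra$. We shall choose a third block $W$ so that $g$ fixes $v$. Then $t^g=t(f',v)$, where $f'$ agrees with $f$ on $U+\la v\ra$. We may therefore assume that $w\in\ker f$. If $r=1$, then $g$ fixes $v=u+u^t$ automatically, and we take $W=\la w\ra$, or any $W$ if $w=0$. If $r\ge2$, choose $W\le\ker f$ with $W\cap(U+\la v\ra)=\la v\ra$, and with $w\in W$ if $w\notin U+\la v\ra$. This is possible as $2r\le n$. In each case $f'(w)=0$, as required.
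\end{proof}

\noindent\emph{Proof of Theorem~\ref{t:main}(a).}
Let $d=\gcd(n,q-1)$. Any $n-1$ vectors are fixed by elements of $\GL(V)$ of every determinant. So if $d=1$, the $(n-1)$-closure on nonzero vectors contains $\GL(V)>G$, as observed in~\cite{GYZ}. Similarly, if $d>1$, the $n$-closure on points contains $\PGL(V)>G$. Thus $k(G)\ge\kappa$.

Let $k=\kappa$. By Lemma~\ref{l:bases}(b) and duality, we need to check (P1) and (P2) only on points. Four collinear points with primitive cross-ratio are fixed only by linear maps, and a frame of $n+1$ points is a base for $\PGL(V)$. With \eqref{e:aut} this gives (P1), while (P2) is Lemma~\ref{l:trans}. If $d>1$, then (P3) follows from Lemmas~\ref{l:bases}(b) and~\ref{l:coset}(b).

Let $d=1$, so that $G=\SL(V)$, and let $C$ be an $n$-intersecting coset with $|K:H|=p$ prime. No $n$ conjugates of $K$ intersect trivially. So, up to duality, $K$ fixes a point $\la v\ra$, and it fixes no subspace of dimension between $2$ and $n-2$.

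Suppose that $K$ also fixes a hyperplane. Take $n$ conjugates fixing the points of a basis. We can arrange that one of them fixes the hyperplane $\sum_jx_j=0$, or that two of them fix $\sum_{j\ne1}x_j=0$ and $\sum_{j\ne2}x_j=0$ respectively. Their intersection is then trivial, a contradiction. Hence $K$ is irreducible on $V/\la v\ra$.

Suppose that the group induced on $V/\la v\ra$ does not contain $\SL(V/\la v\ra)$. By Lemma~\ref{l:bases}(a), some four conjugates of $K$ fixing $\la v\ra$ meet in a group that is scalar on $V/\la v\ra$. Repeating this at a second point gives eight conjugates with trivial intersection, again a contradiction.

So the stabiliser $K_v$ of the vector $v$ is an extension of $1$ or $T_v$ by $\SL(n-1,q)$. It is perfect, and hence lies in $H$. Let $\lambda(g)$ be the eigenvalue of $g\in K$ on $v$. Then $p=|\lambda(K):\lambda(H)|$ divides $q-1$. A common element of $n$ conjugates of $C$ fixing the points of a basis is diagonal, with all entries in $\lambda(y)\lambda(H)$. Its determinant is $1$, so $p\mid n$. This contradicts $d=1$. \qed

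\subsection{Cosets in $\GL(n,2)$}

Write $G_m=\GL(m,2)$, with $G_0=1$, and write $\circ$ for Harish-Chandra induction, which is associative and commutative. Call a character of $G_m$ \emph{residual} if $m=0$, or if its module has no nonzero $T_v$-fixed vector. We use the following standard facts~\cite{Green,St1,Zel}.

\begin{enumerate}
\item[(F1)] The constituents of the permutation character on complete flags are the unipotent characters $\theta_\lambda$, for partitions $\lambda$ of $m$. They are real.
\item[(F2)] Let $P_\lambda$ be the stabiliser of a flag with successive quotients of dimensions $\lambda_1,\lambda_2,\dots$. Then $\Ind_{P_\lambda}^{G_m}1$ is the sum of $\theta_\lambda$ and of characters $\theta_\mu$ with $\mu$ strictly dominating $\lambda$. Its only constituent in common with the character induced from the Steinberg character of the Levi factor of $P_{\lambda'}$ is $\theta_\lambda$. Here $\lambda'$ is the conjugate partition.
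\item[(F3)] The irreducible characters of $G_n$ are the distinct characters $\theta_\mu\circ\eta$, with $\eta$ irreducible and residual. Suppose that $|\mu|\le j$, and restrict $\theta_\mu\circ\eta$ to $G_j\times G_{n-j}$ in the sense of Harish-Chandra. The part of this restriction with unipotent first factor is $\theta_\mu\otimes\eta$ if $|\mu|=j$, and is $0$ otherwise.
\end{enumerate}

Fact (F3) is the decomposition by cuspidal support, since $G_1$ has just one irreducible character. Let $\epsilon$ be the sign character of $G_2\cong S_3$, and let $\rho$ be the character of $G_4$ induced from the sign character of $\Sp(4,2)\cong S_6$.

\begin{lemma}\label{l:resid}
Let $L\le G_m$, and let $\chi:L\to\{\pm1\}$ be a homomorphism such that $\Ind_L^{G_m}\chi$ is residual. Then this character is a $\circ$-product of copies of $\epsilon$ and $\rho$.
\end{lemma}

\begin{proof}
We use induction on $m$, and assume that $m>0$. By Mackey's formula, the hypothesis says that each nonzero $v\in V=\F_2^m$ is the centre of a transvection $t\in L$ with $\chi(t)=-1$. Let $U$ be a maximal proper $L$-submodule, and let $M=V/U$. The transvections in $L$ with centre outside $U$ fix $U$ pointwise. They generate a normal subgroup $T$ of $L$, inducing a group $\bar T$ on $M$.

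By Clifford's theorem, $M$ is a completely reducible $\bar T$-module. Every nonzero vector of $M$ is the centre of a transvection in $\bar T$, so $\bar T$ is irreducible. By McLaughlin's theorem~\cite{McL}, an irreducible group generated by transvections over $\F_2$ is $\SL(M)$ or preserves a symplectic form. As all centres occur, $\bar T$ is $\SL(M)$ or $\Sp(M)$.

The kernel of $T\to\bar T$ is a submodule of $\Hom(M,U)$. It is therefore a direct sum of copies of $M^*$, and lies in $[T,T]$. So $\chi|_T$ factors through $\bar T$, which is thus not perfect. Hence $\bar T=\Sp(M)$ with $\dim M\in\{2,4\}$, and $\chi$ induces its sign character.

For $v\notin U$ and $u\in U$, transvections in $T$ with centres $v$ and $v+u$ have the same axis $\ker f$, determined by the form on $M$. Their product is $t(f,u)$. Hence $T$ contains $\Hom(M,U)$. Since $\bar T$ is self-normalising in $\GL(M)$, the group $L$ is the full preimage of $L_1\times\bar T$ in the stabiliser of $U$, for some $L_1\le\GL(U)$. Therefore $\Ind\chi$ is $(\Ind\chi_1)\circ\epsilon$ or $(\Ind\chi_1)\circ\rho$, for a character $\chi_1:L_1\to\{\pm1\}$. Transvections with centre in $U$ act trivially on $M$, so $\Ind\chi_1$ is again residual.
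\end{proof}

Call a character $\psi$ \emph{good} if $\la\psi^3,1\ra>0$, where the cube is pointwise. Tensor products of unipotent characters were studied in general by Letellier~\cite{Let}; we give a direct proof of the special case needed in (b).

\begin{lemma}\label{l:good}
The following characters are good:
\begin{enumerate}
\item[\upshape(a)] $\psi_1\circ\psi_2$, whenever $\psi_1$ and $\psi_2$ are good;
\item[\upshape(b)] $\theta_\lambda$, for every $\lambda$;
\item[\upshape(c)] $\rho$;
\item[\upshape(d)] $\epsilon\circ\psi$, where $\psi$ is $\epsilon$, $\rho$, $\epsilon\circ\epsilon$, or $\theta_\lambda$ with $|\lambda|\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The cube of an induced character contains the character induced from the cube.

(b) Let $\mathcal F$ be the set of flags $(E_i)$ of type $\lambda$. Let $P=P_{\lambda'}$ stabilise a flag with successive quotients $M_j$ of dimension $\lambda'_j$. Let $\mathcal O$ be the set of flags in $\mathcal F$ such that each $E_i$ induces on each $M_j$ a subspace of dimension $\min\{i,\lambda'_j\}$. Then $\mathcal O$ maps $P$-equivariantly onto the set of chambers of the Levi factor $\prod\GL(M_j)$, with fibres of equal size. Pull the Steinberg module back to $\mathcal O$, and extend its functions by zero to $\mathcal F$. By (F2), these functions lie in the copy of $\theta_\lambda$ in $\mathbb C^{\mathcal F}$.

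The Steinberg module contains the alternating sum of the chambers of any apartment. An apartment meets its image under a regular unipotent element fixing one of its chambers in exactly that chamber. The pullbacks $f_1,f_2$ of the two alternating sums thus satisfy $\sum_{F\in\mathcal F}f_1(F)^2f_2(F)\ne0$. So $\theta_\lambda$ has a nonzero invariant trilinear form.

(c) Under $G_4\cong A_8$, the group $\Sp(4,2)$ is the stabiliser of a $2$-subset, and its sign character is given by the action on that subset. All three sign characters are trivial on the joint stabiliser of $\{1,2\}$, $\{1,3\}$ and $\{2,3\}$. Now apply Mackey's formula.

(d) Write $V=V'\oplus V''$ with $\dim V'=3$. Let $U_1,U_2,U_3$ be the three $2$-spaces of $V'$ through a nonzero vector $v$, and let $D$ be their joint stabiliser. On $V'$, an element of $D$ acts as some $t(f,v)$. The product of its three signs on the $U_i$ is therefore $1$.

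Identify each $V/U_i$ with $\la e\ra\oplus V''$. An element of $D$ acts on $V/U_i$ by fixing $e$ and sending $w\in V''$ to $w^h+\phi_i(w)e$. Here $h\in\GL(V'')$ is independent of $i$, and $\phi_1+\phi_2+\phi_3=0$. By Mackey's formula, it suffices to find a nonzero vector in $\psi\otimes\psi\otimes\psi$ fixed by all such triples $((\phi_i,h))_i$.

If $\psi=\epsilon$, then $h=1$ and the three signs have product $1$. If $\psi=\theta_\lambda$, then its $T_e$-fixed space affords a nonzero sum of unipotent characters of $\GL(V'')$, and we use (b).

Otherwise $\dim V''=3$, and $\psi$ is induced from a linear character of the stabiliser of a symplectic form or of a $2$-space. Choose a basis $\ell_1,\ell_2,\ell_3$ of $(V'')^*$. In the first case choose three forms, for the $i$th of which $e^\perp=\la e\ra\oplus\ker\ell_i$. In the second case choose the three $2$-spaces $\ker\ell_i$. If $(\phi_i,h)$ fixes the $i$th object for each $i$, then $h$ fixes each $\ell_i$, so $h=1$. Then $\phi_i\in\{0,\ell_i\}$, and $\sum\phi_i=0$ forces every $\phi_i$ to be $0$. So the group of triples has its regular representation inside $\psi\otimes\psi\otimes\psi$.
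\end{proof}

\begin{proposition}\label{p:gl2}
For $n\ge3$, every $3$-intersecting coset in $G_n$ contains $1$.
\end{proposition}

\begin{proof}
Suppose not, and assume that $|K:H|=p$ is prime. Let $\chi$ be a linear character of $K$ with kernel $H$, and let $\psi=\Ind_K^{G_n}\chi$. Let $j\le3$. On the intersection of any $j$ conjugates of $K$, the product of the corresponding conjugates of $\chi$ takes the value $\chi(y)^j$. So by Mackey's formula, $\la\psi^j,1\ra=0$ unless $p\mid j$.

Suppose that $p$ is odd. A Borel subgroup is a $2$-group, so it has a nonzero fixed vector in $\psi$. By (F1), $\psi$ has a real constituent. Thus $\la\psi^2,1\ra>0$, a contradiction.

Hence $p=2$, and it suffices to show that $\psi$ is good. By (F3) we may write $\psi=\sum_\lambda\theta_\lambda\circ\psi_\lambda$, with each $\psi_\lambda$ zero or residual. Among the $\lambda$ with $\psi_\lambda\ne0$, choose one with $j=|\lambda|$ maximal, and subject to this, maximal in the dominance order. Let $R$ be the group of elements that fix a given $j$-space $U$, induce an element of $P_\lambda$ on $U$, and act trivially on $V/U$. By (F2) and (F3), the $R$-fixed space of $\psi$ affords the character $\psi_\lambda$ of $G_{n-j}$.

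Now $\psi$ has a basis permuted up to sign by $G_n$. The nonzero $R$-orbit sums give a basis of the $R$-fixed space, permuted up to sign by $G_{n-j}$. So $\psi_\lambda$ is a sum of characters of the kind considered in Lemma~\ref{l:resid}. Thus $\psi$ contains a product of $\theta_\lambda$, $a$ copies of $\epsilon$ and $b$ copies of $\rho$.

If $a$ is even, this product is good by Lemma~\ref{l:good}. If $a$ is odd, then since $n\ge3$ it has a factor $\epsilon\circ\theta_\lambda$ with $|\lambda|\ge1$, or $\epsilon\circ\rho$, or $\epsilon\circ\epsilon\circ\epsilon$. This factor and its cofactor are both good, and so the product is good.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{t:bounded}(a).}
The action on points is $2$-transitive, so $k(G)\ge3$. Let $k=3$. Condition (P3) is Proposition~\ref{p:gl2}, and we verify (P1) and (P2) for each primitive action $\Sigma$, with point stabiliser $M=G_\sigma$. By \eqref{e:aut}, for (P1) it suffices to find a triple fixed by no outer automorphism.

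Suppose that $\Sigma$ is a set of $r$-spaces. Then (P2) holds by Lemma~\ref{l:trans} and duality. An outer automorphism acts on $\Sigma$ only if $r=n/2$. In that case it cannot fix three $r$-spaces with intersection of dimension $r-1$ and sum of dimension $r+2$. We may now assume that $M$ is irreducible, and we use the description of the maximal subgroups in~\cite{KL,BHR}.

\medskip
\textbf{Case (a)}: $M=\Sp(n,2)$, and $\Sigma$ is the set of symplectic forms. Fix $\beta\in\Sigma$. For $d\in\{2,3\}$, write $V=V_1\perp V_2$, where $V_2$ is a plane over $\F_{2^d}$ on which $\beta=\Tr\circ\beta_0$ for an alternating form $\beta_0$. For $c\in\F_{2^d}\setminus\F_2$, define $\beta_c$ by replacing $\beta_0$ with $c\beta_0$.

The conjugacy class of the operator relating two forms is a $G$-invariant of the pair, and an outer automorphism inverts this class. For $d=3$ and $c^3+c+1=0$, the operator $1\oplus c$ relating $\beta$ and $\beta_c$ is not conjugate to its inverse. This gives (P1).

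For (P2) let $d=2$, take nonzero $v\in V_1$ and $u\in V_2$, and let $s=t(\beta(\cdot,u),v)$. The radicals of $\beta+\beta^s$ and $\beta+\beta_c$ are $\la u,v\ra^\perp$ and $V_1$. So the stabiliser of $\beta,\beta^s,\beta_c$ fixes $u$ and $v$, and centralises $s$.

\medskip
\textbf{Case (b)}: $M=\Gamma{\rm L}(n/2,4)$, and $\Sigma$ is the set of groups $\la\omega\ra$ with $\omega^2+\omega+1=0$. Let $\sigma=\la\omega\ra$ and $s=t(f,v)\ne1$, with $f(v\omega)=0$. Then $\delta=\omega+\omega^s$ is the map
\[
w\mapsto f(w)v\omega+f(w\omega)v.
\]
Its image is $P=\la v,v\omega\ra$, and its kernel $Y$ is an $\F_4$-hyperplane containing $P$. The pair $\sigma,\sigma^s$ determines $\delta$, as the only non-invertible sum of a generator of $\sigma$ and a generator of $\sigma^s$. The inverse-transpose automorphism transposes $\delta$, and so exchanges the roles of $P$ and $Y$. Two choices of $s$ with the same $P$ and different $Y$ therefore give (P1).

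Next choose $\la\omega'\ra\in\Sigma$ with $v\omega'\in Y\setminus P$ and $v\omega\omega'\notin Y$. An element $g$ fixing $\sigma,\sigma^s,\la\omega'\ra$ preserves $\{w\in P:w\omega'\in Y\}=\la v\ra$. Thus $s^g=t(f',v)$ with $f'(P)=0$ and $\omega+\omega^{s^g}=\delta$. The formula for $\delta$ gives $f'=f$, proving (P2).

\medskip
\textbf{Case (c)}: $M$ is any other irreducible maximal subgroup. We claim that there are distinct transvections $s_1,s_2\notin M$ with the same centre, such that $s_i$ is the only transvection in $Ms_i$. An automorphism fixing $\sigma$ and $\sigma^{s_i}$ then fixes $s_i$, which gives (P2). An outer automorphism exchanges centres and axes, so it cannot fix both $s_1$ and $s_2$. This gives (P1).

The claim is immediate if each nonidentity $g\in M$ satisfies ${\rm rank}(g-1)\ge3$. This holds for field extension subgroups of degree at least $3$, and for tensor product and tensor induced subgroups, whose factors have dimension at least $3$ by maximality. It holds for the almost simple collection $\mathcal S$ by the theorem of Guralnick and Saxl~\cite[Theorem 7.1]{GS}, whose list of exceptions contains no subgroup in $\mathcal S$ of $\PSL(n,2)$ with $n\ge6$ (see~\cite[Section 2.1]{BW}). For $n=5$ this collection is empty~\cite{BHR}.

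It remains to consider the stabiliser $M$ of a decomposition $V=\bigoplus V_i$, where $\dim V_i\ge3$ by maximality. Let $s=t(f,v)$, where $v$ and $f$ each have nonzero components on exactly $V_1$ and $V_2$. Let $s'=ms$ be a transvection with $m\in M$. Then ${\rm rank}(m-1)\le2$, so $m$ fixes each $V_i$. Also $s'=sm^{-1}$. Hence each off-diagonal block of $s'$ has the same image and kernel as that of $s$. These blocks have rank at most $1$ over $\F_2$, so they are equal, and they determine $f$ and $v$. Thus $s'=s$, and the claim follows by varying $f$. \qed

\section{$k$-closures of unitary, orthogonal and symplectic groups}

\subsection{The groups in Table~\ref{tab}}

In this subsection $V$ is a nondegenerate unitary or orthogonal space, or a symplectic space with $q$ even. Its sesquilinear form is $\beta$, and its quadratic form, if any, is $Q$. Let $I=I(V)$ be the isometry group, $Z$ its group of scalars, and $\Gamma=\Gamma(V)$ the corresponding group ${\rm SU}(V)$, $\Omega(V)$ or $\Sp(V)$. Thus $G=\Gamma/Z(\Gamma)$.

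If $V$ is orthogonal and $q$ is odd, then $I/\Gamma=\{1,c_1,c_2,c_1c_2\}$, where $c_1,c_2$ are the images of the two kinds of reflection. The \emph{class} of a nonsingular point is the image of its reflection. Let $z$ be the image of $-1$. For $n$ odd, $z\in\{c_1,c_2\}$. For $V$ of type $\pm$, we have $z=1$ if $q^{n/2}\equiv\pm1\pmod4$ respectively, and $z=c_1c_2$ otherwise.

A subspace $W$ has \emph{type} $(a,b)$ if
\[
V=W_0\perp(R\oplus R')\perp W_1\quad\text{and}\quad W=W_0\oplus R,
\]
where $R$ and $R'$ are totally singular, $\dim W_0=a$ and $\dim W_1=b$. Then $\dim W=(n+a-b)/2$. The pointwise stabiliser of $W$ in $I$ is the product of $I(W_1)$ and a normal unipotent subgroup that lies in $\Gamma$. If $W^\perp$ is totally singular, then $W$ has type $(a,0)$ for some $a$.

Let $\Sigma$ be a $\Gamma$-orbit on points. We call $W$ \emph{rigid} if it has a basis of vectors spanning members of $\Sigma$, such that every similarity fixing these members is scalar on $W$.

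\begin{lemma}\label{l:rigid}
Let $W$ have type $(a,b)$. If $\Sigma$ consists of singular points, then $W$ is rigid when $a\ge3$, and when $V$ is unitary, $a=2$ and $R\ne0$. If $\Sigma$ consists of nonsingular points and $W_0$ contains $\la e\ra\in\Sigma$, then $W$ is rigid in each of the following cases:
\begin{enumerate}
\item[\upshape(i)] $a=1$ or $a\ge4$;
\item[\upshape(ii)] $V$ is orthogonal, $q$ is odd, $a=3$, and either $q\ge5$ or $W_0\cap e^\perp$ is hyperbolic;
\item[\upshape(iii)] $a=2$ and $q>2$, where for orthogonal $V$ with $q$ odd we require that $q\ge7$ and that $W_0$ is hyperbolic.
\end{enumerate}
\end{lemma}

\begin{proof}
If a similarity with multiplier $\mu$ has non-orthogonal eigenvectors with eigenvalues $\lambda_1,\lambda_2$, then $\lambda_1\bar\lambda_2=\mu$. Here the bar is trivial unless $V$ is unitary.

In the singular case, take a hyperbolic pair $e,f$ in $W_0$. Add singular vectors $f+u+c_ue$, with $u$ running through a basis of $W\cap\la e,f\ra^\perp$. We can arrange that some $c_u\ne0$. Indeed, in the orthogonal case we take some $u$ nonsingular, and otherwise there are $q$ choices for $c_u$. All these vectors other than $e$ are non-orthogonal to $e$, and two of them are non-orthogonal to each other. So all the eigenvalues agree.

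Now consider the nonsingular case. If $V$ is orthogonal with $q$ even, then every eigenvalue on a nonsingular point is $\sqrt\mu$, and in the listed cases $W$ is spanned by nonsingular vectors. Otherwise, it suffices to span $W$ by members of $\Sigma$ that are not orthogonal to $e$, including $\la e\ra$. The points $\la e+u\ra$ with $u\in W\cap e^\perp$ singular suffice if $W_0\cap e^\perp$ is zero or contains a nonzero singular vector. In (ii) with $q\ge5$, fix $t\ne0,\pm1$. Use the points $\la e+r\ra$ with $r\in R$, and the points $\la te+u\ra$ with $u\in W_0\cap e^\perp$ and $Q(u)=(1-t^2)Q(e)$. These vectors $u$ span the plane $W_0\cap e^\perp$. In (iii), $W_0$ contains at least three members of $\Sigma$, and at most one of these is orthogonal to $e$.
\end{proof}

\begin{lemma}\label{l:AB}
Let $n\ge17$.
\begin{enumerate}
\item[\upshape(A)] For each $y\in I\setminus Z\Gamma$, there are at most $\kappa$ members of $\Sigma$ whose joint stabiliser in $I$ is disjoint from $y\Gamma$.
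\item[\upshape(B)] If $V$ is unitary, or orthogonal with $q$ odd, then there are at most $\kappa$ members of $\Sigma$ such that each element of $\Gamma$ fixing them acts on at least one of them as an element of $Z(\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is nothing to prove if $V$ is symplectic. Both parts hold if there is a rigid subspace of type $(a,0)$ and dimension at most $\kappa$. Lemma~\ref{l:rigid} supplies one in the following cases:
\begin{itemize}
\item $V$ is unitary, unless $q=2$, $n$ is even and $\Sigma$ is nonsingular (take $a\le3$);
\item $V$ is orthogonal and $\kappa=n/2+2$ (take $a=4$);
\item $V$ has plus type, $\kappa=n/2+1$, $\Sigma$ is nonsingular, and either $q$ is even or $z\ne1$ (take $a=2$).
\end{itemize}
Four cases remain. For orthogonal $V$ with $q$ odd, note that the stabiliser of the basis points of a rigid subspace of type $(a,1)$ maps into $\la z,c\ra\le I/\Gamma$, where $c$ is the class of $W_1$. If $z\notin\la c\ra$, then an element of $\Gamma$ fixing these points acts trivially on $W$, so (B) holds.

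\medskip
\textbf{Case (a)}: $V$ is unitary, $q=2$, $n$ is even and $\Sigma$ is nonsingular. Write $V=V_1\perp V_2$ with $\dim V_1=3$. Take a rigid subspace of type $(1,0)$ in each $V_i$, which uses $\kappa$ points in all. An isometry fixing these points acts on the two subspaces as scalars $\lambda$ and $\mu$. Its determinant is $\lambda^3\mu^{n-3}=\mu^n$. It therefore lies in $Z\Gamma$, and it lies in $\Gamma$ only if $\mu\in Z(\Gamma)$.

\medskip
\textbf{Case (b)}: $V$ has plus type, $\Sigma$ is singular, and either $q$ is even or $z\ne1$. The stabiliser of a maximal totally singular subspace lies in $Z\Gamma$, which gives (A). For (B), use a rigid subspace of type $(3,1)$.

\medskip
\textbf{Case (c)}: $V$ is orthogonal and $n$ is odd. There are rigid subspaces of type $(4,1)$, and so of dimension $\kappa$, with either class $c$. Take $c=z$ for (A), and $c\ne z$ for (B).

\medskip
\textbf{Case (d)}: $V$ is orthogonal, $q$ is odd, $n$ is even and $z=1$. Then $Z\le\Gamma$, and (B) follows from any rigid subspace of type $(3,1)$. For (A), it suffices to find for each class $c$ a set of $\kappa$ points whose stabiliser maps into $\la c\ra$. A subspace of type $(3,1)$ with $W_1$ of class $c$ will do, unless $q=3$, $\Sigma$ is nonsingular and $W_0\cap e^\perp$ is anisotropic.

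In that event, $W_0$ has an orthogonal basis $e_1,e_2,e_3$ spanning members of $\Sigma$. Write $V=V_1\perp V_2\perp V_3\perp W_1$, where $V_i$ is the sum of $\la e_i\ra$ and $r_i$ hyperbolic planes. The image in $I/\Gamma$ of the map negating $V_i$ alternates between $c_1$ and $c_2$ with the parity of $r_i$. Choose $r_1$ and $r_2$ so that this image is $c$ for $i=1,2$. As $z=1$, it is then $c$ for $i=3$ also. Rigid subspaces of type $(1,0)$ in the three spaces $V_i$ now give $\kappa$ points as required.
\end{proof}

\begin{proposition}\label{p:forms}
Let $n\ge5$ and $k\ge17$. If $n\ge17$, assume also that $k\ge\max\{\kappa,\lfloor n/3\rfloor+12\}$. Then every $k$-intersecting coset in $\Gamma$ contains an element of $Z(\Gamma)$.
\end{proposition}

\begin{proof}
We use induction on $n$. In a counterexample $C$, we may assume that $Z(\Gamma)\le H$ and that $|K:H|=p$ is prime. No $k$ conjugates of $K$ meet in $Z(\Gamma)$. So by Lemma~\ref{l:bases}, $n\ge17$, and either $K$ fixes a point, or $V$ is symplectic and $K$ is an irreducible subgroup of the orthogonal group ${\rm O}(Q)$ of some form $Q$.

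Consider the latter case first. The group $K\cap\Omega(Q)$ fixes no nonzero subspace of dimension at most $2$. If it is proper in $\Omega(Q)$, then by Lemma~\ref{l:bases} some $k-1$ conjugates of $K$ meet in a group of order at most $2$. One more conjugate makes the intersection trivial. Hence $K\ge\Omega(Q)$, and so $C={\rm O}(Q)\setminus\Omega(Q)$.

The quadratic forms polarising to $\beta$ are $Q_w=Q+\beta(\cdot,w)^2$, for $w\in V$. The form $Q_w$ has the same type as $Q$ if and only if $\Tr\,Q(w)=0$, where $\Tr$ is the trace to $\F_2$. An element of ${\rm O}(Q)$ fixes $Q_w$ if and only if it fixes $w$. Some subspace of type $(a,0)$ for $Q$ has a basis of vectors $w$ with $\Tr\,Q(w)=0$: take $a=0$ in plus type, $a=2$ in minus type with $q>2$, and $a=4$ in minus type with $q=2$. Together with $Q$, these vectors give at most $\kappa$ forms whose joint stabiliser lies in $\Omega(Q)$. This is a contradiction.

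So $K$ fixes a point $U=\la u\ra$, lying in an orbit $\Sigma$. Suppose that $V$ is unitary, $q>2$ and $p\mid q+1$. As in Lemma~\ref{l:AB}, there is a rigid subspace of type $(a,0)$ and dimension at most $\kappa$. A $p$-element fixing its basis points is scalar, contrary to Lemma~\ref{l:coset}(a). We may therefore assume that either $p\nmid|Z|$, or $|Z|=p\le3$.

Write $V=V'\perp V''$, where $U\le V'$, $\dim V'=12$, and $V'$ has plus type in the orthogonal case. Then every scalar $p$-element of $I(V')$ lies in $\Gamma(V')$. Since $V'$ is rigid, there are $a_1,\dots,a_k\in\Gamma(V')$ such that each $p$-element of $\Gamma$ fixing all the $U^{a_i}$ lies in
\[
S=Z(\Gamma(V'))\times\Gamma(V'').
\]
Let $b_1,\dots,b_k\in\Gamma(V'')$. A common $p$-element of the cosets $C^{b_ia_i}$ lies in $S$. As each $a_i$ centralises $S$, this element lies in every $C^{b_i}$. So the projection of $C\cap S$ to $\Gamma(V'')$ is $k$-intersecting. By induction, $C$ contains an element acting as scalars $\lambda$ on $V'$ and $\mu$ on $V''$, and we may take it to be a $p$-element. Since $C$ contains no scalar, $\lambda\ne\mu$. Thus $|Z|=p$, and $ZK$ contains $Z(I(V''))$ for every choice of $V''$.

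Let $W$ be a maximal nondegenerate subspace of $U^\perp$. The groups $Z(I(V''))$ with $V''<W$ generate a noncentral subgroup of $I(W)$ normalised by $\Gamma(W)$. This subgroup contains the quasisimple group $\Gamma(W)$, so $\Gamma(W)\le[ZK,ZK]\le H$. As $W$ varies, the groups $\Gamma(W)$ generate the vector stabiliser $\Gamma_u$. Hence $H\ge Z(\Gamma)\Gamma_u$.

Finally, take conjugates of $C$ fixing the points given by Lemma~\ref{l:AB}(B). A common element of these lies in one of the corresponding conjugates of $H$, a contradiction.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{t:main}(b).}
We first prove the upper bound. For $n\le16$ it is contained in~\cite[Theorem 1.2(c)]{FGP}. So let $n\ge17$ and $k=\max\{\kappa,\lfloor n/3\rfloor+12\}$, and note that $k\ge17$. Condition (P3) is Proposition~\ref{p:forms}. Since $\kappa\ge\lceil n/2\rceil+1$, Lemma~\ref{l:bases} leaves (P1) and (P2) to be checked only on points and on quadratic forms.

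Let $\Sigma$ be an orbit on points. By \eqref{e:aut}, an element of the $k$-closure is induced by a semisimilarity $y$. Choose $\la e\ra\in\Sigma$, a singular vector $r\in e^\perp\setminus\la e\ra$, and a primitive element $\theta$ of the field. Consider $\la e\ra$, $\la e+r\ra$ and $\la e+\theta r\ra$, together with $\la r\ra$ if $\Sigma$ is singular. A semisimilarity fixing these members of $\Sigma$ fixes $\la r\ra$ in either case, and so is linear. Thus $y$ is linear. A rigid nondegenerate $12$-space $V'$ shows that $y$ is a scalar multiple of an isometry, and Lemma~\ref{l:AB}(A) then gives (P1).

For (P2), let $s\in\Gamma(V')$ move a member $\sigma$ of $\Sigma$ in $V'$. The stabiliser of the twelve basis points of $V'$ centralises $s$, so Lemma~\ref{l:kernel}(c) applies.

Now let $\Sigma$ be an orbit on quadratic forms, and let $Q\in\Sigma$. Take singular vectors $v,w$ with $\beta(v,w)=\theta$. No outer automorphism fixes $Q$, $Q_v$ and $Q_w$, which gives (P1). A transvection $s$ with centre $v$ moves $Q$, and is centralised by the stabiliser of $Q$ and $Q_v$. This gives (P2).

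\medskip
We turn to the lower bound, first for unitary and orthogonal $V$. Let $\Delta$ be an $I$-orbit of nonzero vectors, so that $I/Z(\Gamma)$ acts faithfully on the set of $Z(\Gamma)$-orbits in $\Delta$. Suppose that some coset $y\Gamma\ne\Gamma$ meets the pointwise stabiliser of every subspace $W$ spanned by $\kappa-1$ vectors of $\Delta$. Then $y$ lies in the $(\kappa-1)$-closure, and so $k(G)\ge\kappa$.

If $V$ is unitary, or orthogonal with $q$ even, it suffices that no such $W$ has type $(a,0)$. For then $W^\perp$ contains a nonsingular vector, and we can use the corresponding quasi-reflections. Take $\Delta$ singular if $n$ is odd or $V$ has minus type, and nonsingular otherwise. A subspace of type $(a,0)$ spanned by vectors of $\Delta$ has $a\ge3$ if $\Delta$ is singular, $a\ge2$ if $\Delta$ is nonsingular, and $a\ge4$ in plus type with $q=2$. In each case its dimension is at least $\kappa$.

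Now let $V$ be orthogonal with $q$ odd, so that $W$ has some type $(a,b)$. If $b\ge2$, then $W_1$ contains points of both classes.
\begin{itemize}
\item If $n$ is odd, take $\Delta$ singular. When $b\le1$, we have $b=1$ and $W_0$ is zero or a hyperbolic plane. So the class of $W_1$ depends only on $V$.
\item If $\kappa=n/2+1$, take $\Delta$ nonsingular. When $b\le1$, we have $a=b=1$. So by Witt cancellation, the class of $W_1$ depends only on $V$ and $\Delta$.
\item If $\kappa=n/2+2$, then $z=c_1c_2$. Take $\Delta$ singular in minus type, and nonsingular in plus type, where $q=3$. Then $b\ge1$, since no subspace of type $(0,0)$ or $(2,0)$ is spanned by vectors of $\Delta$.
\end{itemize}
In the first two cases, $y$ can be taken to be a reflection. In the third, a reflection and $-1$ generate $I/\Gamma$. So the $(\kappa-1)$-closure on the points spanned by $\Delta$ contains $I/Z>G$.

Finally let $V$ be symplectic, and let $Q$ have minus type. Consider $Q$ and $\kappa-2$ further forms $Q_w$ of the same type, and let $W$ be the span of these vectors $w$. If $q>2$, then $\dim W^\perp\ge n/2$. If $q=2$, then $W$ is spanned by at most $n/2+1$ singular vectors. In either case $W^\perp$ is not totally singular. The reflection in a nonsingular vector of $W^\perp$ preserves all of the forms, and has Dickson invariant $1$ for each. So ${\rm O}(Q)\setminus\Omega(Q)$ is $(\kappa-1)$-intersecting, and Lemma~\ref{l:coset} gives $k(G)\ge\kappa$. \qed

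\subsection{Symplectic groups in odd characteristic}

From now on $q$ is odd, and $(V,\beta)$ is a symplectic space of dimension $n=2m$.

\begin{lemma}\label{l:four}
Let $U$ be an $r$-space in $V$. Suppose that $U$ is totally isotropic and $n\in\{2r,2r+2\}$, or that $U$ is nondegenerate and $n=2r$. Then some four images of $U$ under $\Sp(V)$ span $V$ and have joint stabiliser $\{\pm1\}$.
\end{lemma}

\begin{proof}
Let $U$ be totally isotropic with $n=2r$. Take $V=E^2$, where $E=\F_{q^r}$, with the form $\Tr_{E/\F_q}(x_1y_2-x_2y_1)$. Let $L_1,\dots,L_4$ be the $E$-spans of $(1,0)$, $(0,1)$, $(1,1)$ and $(1,\theta)$, where $\theta$ is primitive. A linear map fixing all four is multiplication by some $h\in E$, and it is an isometry only if $h^2=1$.

If $n=2r+2$, add a hyperbolic plane $\la e,f\ra$. Replace $L_3$ and $L_4$ by the graphs of nonzero linear maps $L_3\to\la e\ra$ and $L_4\to\la f\ra$. The joint stabiliser preserves $L_1+L_2$ and its perpendicular space. So it acts as $\pm1$ on $L_1+L_2$, and with the same sign on $e$ and $f$.

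If $U$ is nondegenerate, write $V=U\perp U$, and let $g_1,g_2$ generate $\Sp(U)$; see~\cite{St2}. Take the graphs of $0$, $1$, $g_1$ and $g_2$, which are nondegenerate as $q$ is odd. An isometry fixing them has the form $h\oplus h$, with $h$ central in $\Sp(U)$.
\end{proof}

\begin{lemma}\label{l:irr}
Let $G=\PSp(n,q)$ with $n\ge2$ and $(n,q)\ne(2,3)$. If $M$ is an irreducible maximal subgroup of $G$, then some four conjugates of $M$ intersect trivially.
\end{lemma}

\begin{proof}
For $n\ge6$ this is Lemma~\ref{l:bases}(a). For $n=2$, see~\cite[Theorem 4.1 and Lemma 3.8]{FGP}. For $n=4$, we need only consider the actions equivalent to subspace actions of isomorphic groups.

If $q\ge5$, these are the actions of $\POm(5,q)$ on nondegenerate $2$-spaces and points. The former have base size at most $4$ by~\cite[Lemma 4.3]{FGP}. For the latter, a rigid subspace of type $(3,0)$ is a hyperplane, whose pointwise stabiliser is trivial.

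If $q=3$, then $M$ has index $27$, $36$ or $45$. Index $45$ corresponds to the singular points for $\PSU(4,2)$, and is covered by~\cite[Lemma 4.3]{FGP}. The other two correspond to the singular and nonsingular points for $\Omega^-(6,2)$. Four points of either kind that span a $4$-space of minus type form a base, since $\Omega^+(2,2)=1$.
\end{proof}

\begin{proposition}\label{p:sp}
For $n\ge2$, a $4$-intersecting coset in $\Sp(V)$ contains $1$ or $-1$, or else generates $\Sp(V)$.
\end{proposition}

\begin{proof}
We use induction on $n$. Let $C$ be a counterexample. Since $\Sp(V)$ has no subgroup of index $2$, we may replace $C$ by $\pm C$ and assume that $-1\in H$.

Suppose that $K$ is irreducible. By Lemma~\ref{l:irr}, $(n,q)=(2,3)$. The image of $C$ in $A_4$ then consists of one or two involutions, and its three conjugates have no common element. So $K$ is reducible. A minimal invariant subspace $U$ is totally isotropic or nondegenerate, and we may assume that $r=\dim U\le n/2$.

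Let $n'=\min\{2r+2,n\}$ if $U$ is totally isotropic, and let $n'=2r$ otherwise. By Lemmas~\ref{l:four} and~\ref{l:coset}(b), $n'<n$. Let $W$ be a maximal nondegenerate subspace of $U^\perp$, so that $\dim W\ge4$ and $\dim W>n-n'$. Let $V''<W$ be any nondegenerate subspace of dimension $n-n'$, and let $V'=(V'')^\perp$.

By Lemma~\ref{l:four}, there are $a_1,\dots,a_4\in\Sp(V')$ such that the joint stabiliser of the $U^{a_i}$ is $\{\pm1_{V'}\}\times\Sp(V'')$. This group is centralised by the $a_i$. For $b_1,\dots,b_4\in\Sp(V'')$, a common element of the $C^{b_ia_i}$ therefore lies in every $C^{b_i}$. After a change of sign, it lies in $\Sp(V'')$. Hence $C\cap\Sp(V'')$ is a $4$-intersecting coset in $\Sp(V'')$, and it does not contain $1$.

By induction, $K$ contains $1_{V'}\oplus-1_{V''}$. As $V''$ varies, these elements generate $\Sp(W)$, which is perfect and so lies in $H$. But $C$ meets $\Sp(V'')\le H$. Thus $C=H$, a contradiction.
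\end{proof}

\begin{lemma}\label{l:three}
Let $U_1,U_2,U_3$ be totally isotropic subspaces of dimension $r=m-\delta$, where $r>5\delta$. Then some hyperbolic plane meets each $U_i$ nontrivially.
\end{lemma}

\begin{proof}
Suppose not. Then $U_1\cap U_2\cap U_3=0$, and each $U_i\cap U_j$ with $i\ne j$ is orthogonal to $U_1+U_2+U_3$. Let $d_{ij}=\dim(U_i\cap U_j)$ and $d=d_{12}+d_{13}+d_{23}$. The three pairwise intersections are independent, so $\dim(U_1+U_2+U_3)\le2m-d$. The space $T$ of triples $(u_1,u_2,u_3)\in\prod U_i$ with sum zero therefore has dimension at least $r-2\delta+d$.

The bilinear form $\beta(u_1,u_2')$ on $T$ is symmetric. It vanishes on the diagonal, since otherwise $\la u_1,u_2\ra$ would be a plane as required. Hence it is zero, and the projections of $T$ to $U_1$ and $U_2$ are orthogonal. These projections have dimensions $\dim T-d_{23}$ and $\dim T-d_{13}$. So the pairing between $U_1$ and $U_2$ has rank at most $4\delta-2d+d_{13}+d_{23}$. On the other hand, $U_2+(U_1\cap U_2^\perp)$ is totally isotropic, so this rank is at least $r-\delta-d_{12}$. Thus $r\le5\delta-d$, a contradiction.
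\end{proof}

\noindent\emph{Proof of Theorem~\ref{t:bounded}(b).}
Let $k=4$. Since $\Sp(V)$ is perfect, (P3) follows from Proposition~\ref{p:sp}. For non-standard actions, (P1) and (P2) follow from \eqref{e:aut} and Lemmas~\ref{l:bases}(a) and~\ref{l:kernel}(a).

Let $\Sigma$ be the orbit of an $r$-space $U$, which is either totally isotropic, or nondegenerate with $r<n/2$. Choose $v\notin U\cup U^\perp$. We claim that some $U'\in\Sigma$ satisfies $U'\cap(U+\la v\ra)=\la v\ra$. In the totally isotropic case, choose $U'/\la v\ra$ in $v^\perp/\la v\ra$ meeting the image of $U\cap v^\perp$ trivially. Otherwise write $v=v_1+v_2$ with $v_1\in U$ and $v_2\in U^\perp$. Choose a nondegenerate $r$-space $Y\le U^\perp$ containing $v_2$, and let $U'$ be the graph of a linear map $Y\to\la v_1\ra$ sending $v_2$ to $v_1$.

Let $t_c$ be the transvection $w\mapsto w+c\beta(w,v)v$, let $\theta\in\F_q$ be primitive, and choose $u\in U$ with $\beta(u,v)=1$. A semisimilarity fixing $U$ and $U^{t_1}$ acts on the plane $(U+\la v\ra)/(U\cap v^\perp)$. In this plane, $U$, $U^{t_1}$, $U^{t_\theta}$ and $U'$ determine the points spanned by $u$, $u+v$, $u+\theta v$ and $v$. So a semisimilarity fixing all four subspaces is linear.

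A similarity fixing $U$, $U^{t_1}$ and $U'$ acts on the plane as a scalar $\lambda$. It sends $v$ to $\lambda v$, and $u$ into $\lambda u+v^\perp$, so its multiplier is $\lambda^2$. By \eqref{e:aut}, this proves (P1). If the similarity is an isometry, then $\lambda=\pm1$ and it centralises $t_1$. This proves (P2), and so $k(G)\le4$.

Finally, suppose that $n\notin\{6,10\}$. Let $r$ be the even member of $\{m-1,m\}$, so that $r>5(m-r)$. Let $U$ be a totally isotropic $r$-space, and let $C$ be the coset of elements that fix $U$ with determinant $-1$ on $U$. As $r$ is even, $C$ contains neither $1$ nor $-1$. Given three images of $U$, let $P$ be a plane as in Lemma~\ref{l:three}. The element $-1_P\oplus1_{P^\perp}$ fixes each of the three subspaces, with determinant $-1$ on each. So the image of $C$ in $G$ is $3$-intersecting and does not contain $1$. Lemma~\ref{l:coset} now gives $k(G)\ge4$. \qed

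\end{document}
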